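\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Darboux curves and Barth curves]{On the rationality of the moduli spaces of Darboux curves and Barth curves}
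\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"uroth quartics belong to two families of plane curves of degree $n$: the Darboux curves, which pass through the vertices of a complete $(n+1)$-gon, and the curves of jumping lines of stable rank two bundles with Chern classes $(0,n)$. We prove that the moduli space of the first family modulo $\PGL_3(\CC)$ is rational for every $n$, and that the moduli space of the second is rational for every $n\neq 6,12$.
\end{abstract}

\maketitle

\section{Introduction}

A plane curve of degree $n$ through all vertices of a complete $(n+1)$-gon is called a Darboux curve. Barth \cite{Ba} recognised these as curves of jumping lines of special members of the moduli space $M_n$ of stable rank two bundles on the plane with $c_1=0$, $c_2=n$. Le Potier and Tikhomirov \cite[Th\'eor\`eme 1.1]{LT} proved that for $n\ge4$ a general member of $M_n$ is determined by its curve of jumping lines. For $n=4$ both families are the L\"uroth quartics, whose moduli space is rational by the main theorem of B\"ohning and von Bothmer \cite{BvB}. We know of no such result in higher degree. The rationality of $M_n$ itself is known (see \cite{Sch}), but does not pass to the quotient by $\PGL_3(\CC)$.

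We show that the moduli space of Darboux curves is rational in \emph{every} degree (Theorem \ref{tDarboux}), and that $M_n/\PGL_3(\CC)$ is rational for \emph{every} $n\ne6,12$ (Theorem \ref{tBarth}). In these two degrees we obtain only stable rationality. The case $n=4$ is quoted from \cite{BvB}. On the way we prove that a general Darboux curve of degree $n\geq 6$ has a unique inscribed polygon, which answers a question in the introduction of \cite{LT}.

For $M_n$ we use the fibration over a space of Kronecker modules due to Coskun, Huizenga and Woolf \cite{CHW}. With the help of a theorem of Florence \cite{Fl} we split off a trivial factor from its fibres and exchange that factor for a variety on which $\PGL_3(\CC)$ acts freely. The Kronecker module is then shrunk step by step, in the spirit of Schofield \cite{Sch}. When the fibration is birational we get a second one by dualising a bundle of higher rank.

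\section{Darboux curves and complete polygons}

We work over $\CC$ and put $V=H^0(\PP^2,\OO(1))$, $G=\mathrm{SL}(V)$. A quotient is any model of the field of invariants, $\sim$ is birational equivalence, and $\PP^\bullet$ is a projective space of the appropriate dimension with trivial action. We often use the no-name lemma: a linearised vector bundle over a generically free action is generically equivariantly trivial.

\begin{definition}
Let $D_n\subset\PP(S^nV)$ be the closure of the set of Darboux curves, and $\fD_n=D_n/G$. A \emph{Barth curve} of degree $n\ge2$ is the curve of jumping lines of a bundle in $M_n$. We put $\fB_n=M_n/G$. For $n\ge4$ this is birational to the moduli space of Barth curves, by \cite{LT}.
\end{definition}

Put $m=n+1$. The curves of degree $n$ through the vertices of the polygon $l_1\cdots l_m=0$ have equations
\begin{equation}\label{eDarboux}
f=\sum_i\xi_i\prod_{j\ne i}l_j .
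\end{equation}
This extends to any subscheme $\Sigma$ of length $m$ of the dual plane. A vector $x\in V^*$ gives a multiplication map $\mu_x\colon H^0(\OO_\Sigma(-1))\to H^0(\OO_\Sigma)$, and for a linear form $\xi$ on $H^0(\OO_\Sigma(-1))$ we set $f(x)=\det(\mu_x)\,\xi(1/x)$. The elements $1/x$ span $H^0(\OO_\Sigma(-1))$, as a Taylor expansion in $x$ shows, so $f\neq0$ if $\xi\neq0$. The pairs $(\Sigma,[\xi])$ form a $\PP^n$-bundle $\widetilde D_n$ over the Hilbert scheme. It is smooth and projective of dimension $3n+2$, and we have obtained a morphism $\Phi_n\colon\widetilde D_n\to D_n$.

\begin{proposition}\label{pUnique}
For $n\ge5$ the morphism $\Phi_n$ is birational.
\end{proposition}

\begin{proof}
A pair $(\Sigma,[\xi])$ defines an extension $0\to\OO\to E(1)\to\mathcal I_\Sigma(2)\to0$ on the dual plane, and $\Phi_n(\Sigma,[\xi])$ is the curve of jumping lines of $E$; see \cite{Ba,ELS}. If $n=5$, then $\chi(E(1))=1$, so every $E\in M_5$ occurs. The fibres of $\widetilde D_5\dashrightarrow M_5$ are the spaces $\PP H^0(E(1))$, and both varieties have dimension $17$. Hence this map is birational, and so is $\Phi_5$ by \cite{LT}.

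For $n\ge6$ we use induction. As in \cite{LT}, we look at the locus $B\subset D_n$ of unions of a line and a curve in $D_{n-1}$, which has dimension $3n+1$. Let $\Delta\subset \widetilde D_n$ be the irreducible divisor on which some $\xi_i$ vanishes.

We claim that $\Delta$ is the only prime divisor all of whose curves contain a line. Suppose that $\Sigma$ is reduced, all $\xi_i\ne0$, and the curve contains a line $L$. Restricting \eqref{eDarboux} to the sides shows that $L$ is not a side and meets each side in a vertex. For general $\Sigma$ this is impossible, since $L$ would contain three vertices. So any other such divisor is the preimage of a divisor in the Hilbert scheme. Let $\Sigma$ be a general point of the latter, and take $\xi$ general.

If $\Sigma$ is reduced, the sides are not all concurrent, so $L$ is one of the finitely many joins of two vertices. Then $L$ is a fixed component of the system \eqref{eDarboux}, but there is none. If $\Sigma$ is not reduced, then
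\[
f=l_1^2l_3\cdots l_m\Big(\frac{\xi_1}{l_1}+\frac{\xi_2l'}{l_1^2}+\sum_{i\ge3}\frac{\xi_i}{l_i}\Big)
\]
with general $l',l_1,l_3,\dots,l_m$. Again $L$ is not a side, and it meets each of the $m-2\ge5$ lines $l_3,\dots,l_m$ in a vertex, which is impossible. This proves the claim.

We have also seen that a general curve in $D_{n-1}$ or $D_n$ contains no line. So a general point of $B$ has preimages only in $\Delta$, and exactly one there by induction. Near it write $f=l_mf'+\xi_m\Pi$ with $\Pi=l_1\cdots l_{m-1}$. A tangent vector at $\xi_m=0$ killed by $d\Phi_n$ satisfies
\[
\dot l_mf'+l_m\dot f'+\dot\xi_m\Pi\in\CC\, l_mf'.
\]
Evaluating at a point of $l_m=f'=0$ gives $\dot\xi_m=0$. Then $\dot l_m\in\CC l_m$ and $\dot f'\in\CC f'$, so the vector is zero by induction. The proper morphism $\Phi_n$ thus has a fibre consisting of one reduced point, and is birational.
\end{proof}

\begin{remark}
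It follows that the numbers computed in \cite[Theorem 1.5]{ES}, which are $\deg\Phi_n\cdot\deg D_n$ for $5\le n\le 9$, are the degrees of the $D_n$.
\end{remark}

\begin{theorem}\label{tDarboux}
The space $\fD_n$ is rational for every $n$.
\end{theorem}

\begin{proof}
For $n\le3$ it is unirational of dimension at most one, and $n=4$ is \cite{BvB}. Let $n\ge5$. Replacing $l_i$ by $l_i/\xi_i$, we get from Proposition \ref{pUnique}
\[
\fD_n\sim V^m/(\GL(V)\times\mathfrak S_m)\sim\Gr(3,\CC^m)/\mathfrak S_m .
\]
Use the standard scalar product and the invariant vector $\mathbf 1=(1,\dots,1)$. A general $U\in\Gr(3,\CC^m)$ is the orthogonal sum of $U\cap\mathbf 1^\perp$ and a line $\CC v$. Hence $\Gr(3,\CC^m)$ is equivariantly birational to the Grassmann bundle of planes in $\langle\mathbf 1,v\rangle^\perp$ over $\PP^{m-1}\ni[v]$. The no-name lemma gives $\fD_n\sim\PP(1,2,\dots,m)\times\Gr(2,m-2)$.
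\end{proof}

\section{Kronecker modules and twisted Grassmannians}

Call a $\PGL(V)$-variety \emph{free} if the action is generically free. Let $W$ be a $G$-module of dimension $w$ on which the centre acts by a nontrivial character, so that $3\mid w$. Let $A$, $B$ be vector spaces of dimensions $a$, $b$, and put
\[
q=q_w(a,b)=wab-a^2-b^2 .
\]
If $q>0$, a general Kronecker module in $A\otimes B\otimes W$ has only scalar endomorphisms. Otherwise it is a sum of copies of two consecutive exceptional modules \cite{Kac}. In this section $q>0$, and
\[
K=K_W(a,b)=(A\otimes B\otimes W)/(\GL(A)\times\GL(B)).
\]
We also write $K_w(a,b)$. The group $\Gamma=\GL(A)\times\GL(B)\times G$ acts with kernel $Z\simeq\CC^*\times\mu_3$.

\begin{definition}
A \emph{twisted bundle} is a $\Gamma$-equivariant vector bundle $\HH$ on a dense open subset of $A\otimes B\otimes W$ on which $Z$ acts by a character. Its \emph{weight} is the restriction of this character to $\CC^*$. We write $\Gr(h,\HH)$ for the quotient of its Grassmann bundle by $\GL(A)\times\GL(B)$. This is a $\PGL(V)$-variety over $K$.
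\end{definition}

\emph{Castling} replaces $(A,B,W)$ by $(A^*,(A\otimes W)/B^*,W^*)$, hence $b$ by $wa-b$, and preserves $K$ and its twisted bundles. By castling and exchanging $A$ and $B$ we can make $(a,b)$ \emph{reduced}, meaning $a\le b\le wa/2$.

\begin{lemma}\label{lFree}
Let $w\in\{3,6,15\}$ or $w\ge21$, and let $(a,b)$ be reduced. Then $K$ is free, except possibly in the following cases:
\begin{itemize}
\item $w=3$ and $(a,b)=(1,1),(2,2),(2,3),(3,3)$, where $q\le9$;
\item $w=6$ and $(a,b)=(1,1),(1,2),(1,3),(2,2)$, where $q\le16$;
\item $w=15$, $a=b=1$, and $W$ is not $H^0(\TT_{\PP^2}(1))$ or its dual.
\end{itemize}
\end{lemma}

\begin{proof}
A nontrivial stabiliser in $\Gamma/Z$ contains a nontrivial element that is unipotent or of finite order, and such elements form countably many conjugacy classes. So it suffices to show, for a lift $\gamma$ of such an element with noncentral image in $G$, that the codimension of its fixed space exceeds the dimension of its class.

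The symmetric form $\langle P,Q\rangle=\dim\Hom_\gamma(P,Q)$ is positive, being the scalar product of the transposed Jordan partitions. Put $\delta(P)=1-\langle P,P\rangle/(\dim P)^2$. The class of $\gamma$ has dimension $a^2\delta(A)+b^2\delta(B)+9\delta(V)$, and $9\delta(V)\le6$. By Cauchy--Schwarz the fixed space has codimension
\[
wab-\langle B^*,A\otimes W\rangle\ge\tfrac12wab\,\big(\delta(B)+\delta(A\otimes W)\big).
\]
Filtering $\End A$ by a $\gamma$-stable flag gives $\langle A\otimes W,A\otimes W\rangle\le a^2\langle W,W\rangle$. So $\delta(A\otimes W)\ge\delta(W)$, and likewise $\delta(A\otimes W)\ge\delta(A)$. It is therefore enough that
\[
(wab/2-a^2)\,\delta(W)>9\delta(V).
\]
For $w=3$ this leaves the listed pairs together with $(3,4)$ and $(4,4)$. These two are free, since they dominate the spaces of six unordered points and of plane quartics.

In general, each eigenspace of $\gamma$ in $W$ has codimension at least $w/3$. Indeed, let $\gamma$ be diagonal on $V$ with third entry different from the others. The matrices $E_{13}+E_{32}$ and $E_{23}+2E_{31}$ generate $\mathfrak{sl}_3$, and they map each eigenspace into the sum of the others. As $W^G=0$, they embed it into two copies of that sum. If $\gamma$ is unipotent, its logarithm degenerates to each of $E_{12},E_{23},E_{31}$, which also generate $\mathfrak{sl}_3$; so it has rank at least $w/3$ on $W$.

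Hence $\delta(W)\ge4/9$, and $wab-2a^2>27$ suffices. This leaves the list for $w=6$, and $K=\PP(W)$ for $w\ge15$. If $w\geq21$, the codimension $w/3$ exceeds $6$. Finally $\PP H^0(\TT_{\PP^2}(1))$ is birational to the space of seven unordered points, which is free.
\end{proof}

Let $F$ be an infinite field and $\beta\in\mathrm{Br}(F)$ a class of index $i\mid N$. Write $\Gr_\beta(h,N)$ for the corresponding form of $\Gr(h,N)$, a generalised Severi--Brauer variety. It is rational if $i\mid h$, and it has no $F$-point otherwise. Florence \cite{Fl} proved that $\Gr_\beta(h,N)\sim\Gr_\beta(\gcd(h,N),N)\times\PP^\bullet$. If $h\le N-i$, a linear projection makes $\Gr_\beta(h,N)$ birationally a vector bundle over $\Gr_\beta(h,N-i)$. Alternating these two steps gives
\begin{equation}\label{eFlorence}
\Gr_\beta(h,N)\sim\Gr_\beta(\gcd(h,i),i)\times\PP^\bullet .
\end{equation}
Since $\Gr_{-\beta}(h,N)=\Gr_\beta(N-h,N)$, the sign of $\beta$ does not matter.

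If $K$ is free, the generic $\Gamma/Z$-torsor assigns to each character of $Z$ a Brauer class over $K/G$, additively. The same holds for any free variety dominating $K$. The generic fibre of $\Gr(h,\HH)/G\to K/G$ is $\Gr_\beta(h,N)$, where $N$ is the rank of $\HH$ and $\beta$ the class of its character. We denote by $\alpha$ the class of $V$, that is, of the generic $\PGL(V)$-torsor. Two characters of equal weight have classes differing by $0$ or $\pm\alpha$. Put $g=\gcd(a,b)$. Tensoring $A$ and $B$ with $V$ or $V^*$, we see that classes of weight $\pm1$ have index dividing $3g$. If $3\nmid ab$, then $\alpha=0$ and the index divides $g$.

\begin{lemma}\label{lStep}
Let $I$ be a $G$-module with a central character, and $c=u\dim I$.
\begin{enumerate}
\item If $c<a$ and $q_w(a-c,b)>0$, then $\Gr(u,A\otimes I^*)$ is equivariantly birational to $\Gr(u,\cN)$ over $K_W(a-c,b)$. Here $\cN=I\otimes\big((B\otimes W)/A'^*\big)$ and $\dim A'=a-c$.
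\item If $c=a$, it is equivariantly birational to $\Gr(b,U\otimes I\otimes W)/\GL(U)$, where $\dim U=u$.
\end{enumerate}
The same holds over a base $G$-variety $T$, with $I$ an equivariant bundle on $T$.
\end{lemma}

\begin{proof}
A general $U\subset A\otimes I^*$ gives an embedding $U\otimes I\to A$; let $A'$ be the quotient. The group $\GL(A)\times\GL(U)$ is transitive on such embeddings, with stabiliser $(\GL(A')\times\GL(U))\ltimes\Hom(A',U\otimes I)$. Modulo the unipotent radical, a general tensor consists of its image in $A'\otimes B\otimes W$ and an element of $U\otimes\cN$. This gives (1), and (2) is the case $A'=0$.
\end{proof}

\begin{proposition}\label{pCriterion}
Let $\HH$ be a twisted bundle of weight $\pm1$ and rank $N$. Let $X=\Gr(h,\HH)\times\PP^l$ with $0\le h\le N$, and $f=h(N-h)+l$. Suppose that $u=\gcd(g,h)\le2$. Put $(e,t)=(3,10)$; if $\alpha$ vanishes on $X/G$, one may put $(e,t)=(1,8)$. Let $\phi=f+u^2-t$. Then $X/G$ is rational if the following three conditions hold.
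\begin{itemize}
\item[(F)] Either $K$ is free, or $\HH$ has a twisted subbundle $\HH_1$ of rank $N_1$ such that $hN_1\ge t$ and $\Gr(h,\HH/\HH_1)$ is free.
\item[(A)] We have $\phi\ge3ug$ if $3\nmid h$, and $\phi\ge10ug-9u^2$ if $3\mid h$. If $3\nmid abh$, then $\phi\ge ug$ is enough.
\item[(B)] We have $\phi\ge m\cdot\min\big(m,\,2u\gcd(e,m)\big)$ for $m=a$ or for $m=b$. Alternatively, $e=1$ and $g=u$.
\end{itemize}
\end{proposition}

\begin{proof}
The conditions are weaker for $e=1$, so we may assume that $\alpha\ne0$ on $X/G$ when $e=3$.

\emph{Step 1: exchanging $\PP^t$ for a free variety.} For $e=1$ let $T=\PGL(V)$. For $e=3$ let
\[
T=\{(x,y)\in\GL(V)^2: xy=\omega yx\},
\]
with $\omega$ a primitive cube root of unity and the conjugation action. Then $T$ is free of dimension $t$, and $T/G$ is rational; for $e=3$ it has coordinates $x^3,y^3$. The twist of $T$ by a $\PGL(V)$-torsor is rational, provided the torsor is trivial when $e=1$. Indeed, for $e=3$ it consists of pairs in an algebra of degree three. The element $x$ runs over the quadric cone $\mathrm{Trd}\,x=\mathrm{Trd}\,x^2=0$, which has a smooth rational point because the algebra is cyclic (Wedderburn), and $y$ runs over a vector space. Hence $X'/G\times\PP^t\sim(X'\times T)/G$ for each free $X'$, provided $\alpha$ vanishes on $X'/G$ when $e=1$.

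Let $\beta$ be the class of $\HH$. Put $d=g$ if $3\nmid abh$ and $d=3g$ otherwise, and let $Q=\Gr_\beta(\gcd(h,d),d)$. By (A), $f\ge\dim Q+t$. If $K$ is free, \eqref{eFlorence} splits off a factor $\PP^t$ over $K/G$. Otherwise the no-name lemma splits off $\PP^{hN_1}$ over $\Gr(h,\HH/\HH_1)$. Exchange $\PP^t$ for $T$ and apply \eqref{eFlorence}. In both cases $X/G$ becomes birational to $Q\times\PP^\bullet$, of dimension $f-t$ over the field $F=\CC((K\times T)/G)$.

\emph{Step 2: a normal form.} If $3\nmid h$, let $\epsilon$ be the character of $\HH$. If $3\mid h$, then $3\nmid g$, and we let $\epsilon$ be the character of one of $A$, $B$ whose dimension is prime to $3$. Over every extension of $F$ we have $\ind\beta\mid h$ if and only if $\ind\epsilon\mid u$. Let $Y_{a,b}(\phi)$ be the product of $\Gr_\epsilon(\gcd(u,\ind\epsilon),\ind\epsilon)$ with a projective space, of total dimension $\phi-u^2$ over $F$. By \eqref{eFlorence}, a twisted bundle $\cN$ of character $\epsilon^{\pm1}$ and rank $\nu$ over $K\times T$ has $\Gr(u,\cN)/G\sim Y_{a,b}(u\nu)$.

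We claim that $X/G\sim Y_{a,b}(\phi)$. For $3\nmid h$ this is \eqref{eFlorence}. For $3\mid h$, each of $Q=\Gr_\beta(3u,3g)$ and $\Gr_\epsilon(u,g)$ is rational over the function field of the other. Their product has dimension $10u(g-u)\le f-t$, and the claim follows.

If $e=1$ and $g=u$, then $Y_{a,b}(\phi)\sim K\times\PP^\bullet$. By \cite{Sch}, $K$ is birational to a space of tuples of $g\times g$ matrices up to conjugation, and this is classically rational for $g\le2$. So we may assume that the inequality in (B) holds, say for $m=a$.

\emph{Step 3: descent.} Identify $\ker\epsilon$ with the centre $\mu_3$ of $G$. If $e=3$ and $\mu_3$ acts nontrivially on $A$, then $3\mid a$, because on $X/G$ we have $2\epsilon=0$ and $\alpha\ne0$. The same holds for $B$. On a dense open subset of $T$ there are equivariant bundles with any given central character and any rank, except that for $e=3$ a nontrivial character requires a rank divisible by $3$. Of two such bundles with the same character, the smaller is generically a summand of the larger. Choose one, $I$, of rank $\gcd(e,a)$ with the central character of $A$. Put $c=u\gcd(e,a)$, a divisor of $a$.

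Keeping $c$ fixed, we show by induction on $a$ that $Y_{a,b}(\phi)$ is rational if $\phi\ge a\min(a,2c)$. All the divisibilities above are preserved by castling and by $a\mapsto a-c$. Castling without increasing $a$, we may assume $a\le wb/2$ and $b\le wa/2$.

If $a\ge3c$, both ratios of $a-c$ and $b$ are at most $3w/4$, so $q_w(a-c,b)>0$. Lemma \ref{lStep}(1) gives
\[
Y_{a,b}(ca)\sim Y_{a-c,b}\big(c(wb-a+c)\big).
\]
As $wb-a+c>a$, we get $Y_{a,b}(\phi)\sim Y_{a-c,b}(\phi')$ with $\phi'>\phi$, and the induction applies.

If $a\le2c$, then $\phi\ge a^2$. With $J=I^{\oplus a/c}$, Lemma \ref{lStep}(2) identifies $Y_{a,b}(a^2)$ with the quotient by $\GL(U)\times G$ of the bundle $\Gr(b,U\otimes J\otimes W)$ over $T$. Since $J\otimes W$ has the central character of $B^*$, it splits generically as $J_1\oplus J_2$ with $J_1$ of rank $b/u$. The Grassmannian has the open cell $\End(U)\otimes\Hom(J_1,J_2)$, and $\Hom(J_1,J_2)$ descends to $T/G$. So the quotient is the product of $T/G$ and a space of tuples of $u\times u$ matrices up to conjugation. It is rational.
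\end{proof}

\section{Barth curves and exceptional bundles}

We recall some facts on full exceptional triples $(E_1,E_2,E_3)$ of bundles on $\PP^2$; see \cite{Dr,GR}. There are no higher $\Ext$ groups between the members. The ranks satisfy $r_1^2+r_2^2+r_3^2=3r_1r_2r_3$, and the spaces $W_{ij}=\Hom(E_i,E_j)$ have dimensions
\[
w_{12}=3r_3,\qquad w_{23}=3r_1,\qquad w_{13}=3(3r_1r_3-r_2).
\]
Left mutations of the first pair give triples $(L_{i+1},L_i,E_3)$ with $L_0=E_1$. Right mutations of the second give $(E_1,R_i,R_{i+1})$ with $R_0=E_3$. Our triples arise in this way from $(\OO(-2),\OO(-1),\OO)$. So they are $G$-equivariant, and the centre acts on the three members by three different characters.

\begin{definition}
Resolutions of \emph{type I} and of \emph{type II} are, respectively, exact sequences
\[
0\to E_1^x\to E_2^y\oplus E_3^h\to\FF\to0,\qquad 0\to E_1^h\oplus E_2^y\to E_3^x\to\FF\to0 .
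\]
The \emph{Kronecker part} is the map between the terms with multiplicities $x$ and $y$; it lies in a space $A\otimes B\otimes W$ with $W=W_{12}$, respectively $W_{23}$. Let $r$ and $r'$ be the ranks of the bundles with multiplicities $h$ and $x$. Thus $w=3r$.
\end{definition}

Write either resolution as $P_1\to P_0$. Morphisms between cokernels lift uniquely, and $\Hom(P_1,P_0)\to\Ext^1(\FF,\FF)$ is onto. So the cokernels form an open substack of the stack of sheaves, with moduli space birational to $\Hom(P_1,P_0)/(\mathrm{Aut}P_1\times\mathrm{Aut}P_0)$.

The stack of prioritary sheaves, those with $\Ext^2(\FF,\FF(-1))=0$, is irreducible for each class \cite{HL}. Consider a class
\[
m_0[\OO]+m_1[\OO(-1)]-m_2[\OO(-2)],\qquad m_0,m_2\ge0,
\]
of rank at least two. A general map with these multiplicities has a prioritary bundle as its cokernel. So the general prioritary sheaf of this class has such a resolution, its \emph{Gaeta resolution}, which we denote by $[m_2,m_1,m_0]$. It has type I if $m_1\ge0$ and type II otherwise. The next lemma is a version of the Kronecker fibration of \cite{CHW}.

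\begin{lemma}\label{lMutate}
Let the general $\FF$ be a simple bundle with $\chi(\FF,\FF)<0$ and with a resolution as above. Let $M$ be its moduli space, and $q=q_w(x,y)$.
\begin{enumerate}
\item If $q>0$, then $M$ is equivariantly birational to $\Gr(h,\HH)$ over $K_W(x,y)$. Here $\HH$ has weight $\pm1$ and rank $N=w_{13}x-3r'y$, and $q+h(N-h)=-\chi(\FF,\FF)$.
\item Otherwise $\FF$ has a resolution of the other type,
\[
L_{i+1}^{h'}\oplus L_i^{y'}\to E_3^h\qquad\text{or}\qquad E_1^h\to R_i^{y'}\oplus R_{i+1}^{h'},
\]
with $y'>0$. Its first, respectively second, term is the kernel, respectively cokernel, of the old Kronecker part.
\end{enumerate}
Starting from a Gaeta resolution, we reach case (1) after finitely many steps, and then either no step was made or $r\ge2r'r_2$.
\end{lemma}

\begin{proof}
(1) In type I, the component of the map in $E_3^h$, taken modulo the unipotent automorphisms, gives $h$ vectors in
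\[
\HH=\mathrm{coker}\big(\Hom(E_2^y,E_3)\to\Hom(E_1^x,E_3)\big).
\]
As $\FF$ is simple, this map is injective and the vectors are independent. Type II is dual.

(2) Here $h>0$, and the Kronecker part is a sum of copies of two consecutive exceptional modules. So it is injective with cokernel a sum of right mutations of the pair, or surjective with kernel a sum of left mutations. In type II it must be injective. In type I it cannot be, because the cokernel would have no $\Ext^1$ to $E_3$ and $\FF$ would split.

If $y=0$, then $h'=0$ and we are in case (1). Otherwise $h'+y'<x+y$, so the process stops. The new rank $r$ is $3r'r_2$ minus the rank of the preceding bundle in the sequence of mutations, and inductively that rank is at most $\max(r',r_2)$.
\end{proof}

Write $n=(k+1)(k+2)-s$ with $1\le s\le2k+2$. For general $E\in M_n$, the bundle $E(k)$ has the Gaeta resolution
\begin{equation}\label{eGaeta}
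[\,2k+2-s,\ 2k+4-2s,\ s\,].
\end{equation}
We will apply Proposition \ref{pCriterion} to varieties $X$ equivariantly birational to $M_n$. In each of them $q+f=4n-4$ and $u=\gcd(n,2)$, since castling and mutation preserve the greatest common divisor of the multiplicities. The line bundle $\det H^1(E(-1))\otimes\det H^1(E(-2))^{-1}$ on $M_n$ shows that $n\alpha=0$. So we take $e=1$ if $3\nmid n$, and $e=3$ otherwise.

\begin{lemma}\label{lLarge}
Suppose that $M_n$ is equivariantly birational to $K_W(a,b)$, where $W$ comes from Lemma \ref{lMutate} and $w\ge39$. Then $\fB_n$ is rational.
\end{lemma}

\begin{proof}
Let $\ell(W)$ be the largest sum of the two labels of a highest weight of $W$. Irreducible summands then have dimension at most $(\ell/2+1)^3$. A left mutation replaces $W_{12},W_{23},W_{13}$ by $W_{12}^*$, $W_{13}$ and $(W_{12}^*\otimes W_{13})/W_{23}$. The last space has dimension at least $\frac23w_{12}w_{13}$, and right mutations are similar. By induction $2^{\ell}\le2w/3$.

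Now $w/3$ is a Markov number, so $w=39,87,102$ or $w\ge267$. For $w=39$ we have $\ell\le4$, and summands have dimension at most $24$ because the central character is nontrivial. For $w=87$ and $w=102=3\cdot39-15$ we have $\ell\le5$, and summands have dimension at most $42$. For $w\ge267$ the bounds give dimensions less than $w/2$. Summands of dimension less than $15$ have dimension $3$ or $6$. So in every case $W=W_1\oplus W_2$ with $15\le w_2<w_1$, and then $w_1\geq21$.

Take $(a,b)$ reduced. As $b/a+a/b\le w/2+1<w_1$, we have $q_{w_1}(a,b)>0$, and $K_{W_1}(a,b)$ is free. By the no-name lemma $M_n\sim K_{W_1}(a,b)\times\PP^{abw_2}$ equivariantly. Proposition \ref{pCriterion} applies with $h=0$ and $f\ge15a^2$.
\end{proof}

Now run Lemma \ref{lMutate} on \eqref{eGaeta}, and let $x,y,h$ be the final multiplicities. Comparing ranks gives
\begin{equation}\label{eRank}
r'x-r_2y=rh\mp2,
\end{equation}
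with the upper sign in type I. If $r=1$, then $y$ is even. If $r=2$, then $h$ is even because $c_1$ is, so $x-y\equiv2\pmod4$; castling preserves this congruence.

\begin{lemma}\label{lNonfree}
Suppose that $h>0$, that $K$ is not free, and that $n\ge9$, $n\ne25$. Then \textup{(F)} holds. It also holds for the Gaeta resolution $[15,6,59]$.
\end{lemma}

\begin{proof}
Put $\rho=x-y$. By Lemma \ref{lFree}, \eqref{eRank} and the parity conditions, the possible reduced pairs, and the pairs $(y,x)$ castling to them, are:
\[
\begin{array}{c|c|l}
r&\text{reduced pair}&(y,x)\\ \hline
1&(1,1)&(34,89),\dots\\
1&(2,2)&(2,4),\ (4,10),\dots\\
1&(2,3)&(2,3),\ (18,47),\dots\\
1&(3,3)&(6,15),\dots\\
2&(1,3)&(1,3),\ (3,17),\dots
\end{array}
\]
(The pair $(2,5)$ gives $n=7,25$.) Let $\cS$ be the cokernel of the Kronecker part or of its transpose, twisted so that it is a quotient of $\OO^x$. It has rank $\rho$. The fibre of $\HH$ is $H^0(\cS(2))$ for $r=1$, and $H^0(\cS\otimes\TT_{\PP^2}(1))$ for $r=2$. Let $H\subset\PGL(V)$ be the stabiliser of a general point of $K$, and write $\HH'=\HH/\HH_1$, $N'=N-N_1$.

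Two observations will be used. First, $\Gr(h,\HH')$ is free if $H$ acts faithfully on $\PP(\HH')$ and $\dim H<\min(h,N'-h)$. Indeed, a subspace fixed by $\gamma\neq1$ either lies in an eigenspace, which is a condition of codimension at least $h$, or contains two independent vectors $v,\gamma v$, which is one of codimension at least $N'-h$. Second, let $\sigma$ be a non-torsion section. An element acting by a scalar on a space containing $\sigma V$ fixes the ratios of linear forms, so it is trivial.

\emph{The pairs $(1,1)$ and $(2,2)$.} Here $K$ is $\PP^2$ or the space of conics, and $H$ is parabolic or $\mathrm{SO}_3$. So $H$ preserves a subscheme $\Sigma$ which is a double line, the second infinitesimal neighbourhood of a point, or a smooth conic. Let $\HH'$ be the image of $\HH$ in $H^0(\cS(2)|_\Sigma)$. Then $N_1$ is $x$ or $3y$, and $N'\ge6\rho$. By the second observation, applied on $\Sigma$, an element acting by a scalar on $\HH'$ acts trivially on $\Sigma$, and is therefore trivial. We have $h\ge53$ for $(1,1)$ and $h\ge4$ for $(2,2)$. Also $N'-h\ge5\rho-2\geq8$ and $hN_1\ge16$. So (F) holds.

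\emph{The pair $(2,3)$.} Here $K$ is the space of triangles, and $H$ is the normaliser of a maximal torus. The irreducible summands of $\HH$ have dimension at most $6$. If $y\ge18$, then $h\ge27$ and $N\ge228$. For a weight vector $\sigma\in H^0(\cS)$, the submodule generated by $\sigma S^2V$ has dimension at most $36$. Take for $\HH_1$ an irreducible summand of a complement. If $y=2$, then $h=3$ and $\HH$ consists of the quartics through the three coordinate points. Take $\HH'=\langle x_i^3x_j: i\ne j\rangle$, which is faithful, with $N'=N_1=6$.

\emph{The pairs $(3,3)$ and $(1,3)$.} The determinant, respectively the Jacobian of the net of conics, is a general cubic. It spans a twisted line bundle $\mathcal L$ of trivial character, and $H$ lies in its group of order $18$. The nontrivial translations in that group have trace zero on $V$, and the involutions act on $\mathcal L$ by $-1$. There is a twisted bundle $\cN$ of rank $9$ with the character of $\HH$ and with $V$ or $V^*$ as a tensor factor: for the reduced pair, tensor $A$ or $A^*$ with one, respectively two, such factors. On $\cN\oplus(\cN\otimes\mathcal L)$, all elements of the stabiliser in $\Gamma$ outside $Z$ have trace zero. So this representation contains every irreducible one with the given character of $Z$. Equivariant rational maps between twisted bundles span the stabiliser-equivariant maps between their general fibres. Hence $\HH$ is a direct sum of twisted subbundles of rank at most $9$.

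The group $H$ acts faithfully on $\PP(\HH)$, and its order has at most three prime factors. So it acts faithfully on the projectivisation of a sum of at most four summands. Since $N\ge42$ and $h\ge2$, we can form from the other summands a minimal $\HH_1$ with $hN_1\ge10$. Then $N_1\le13$, and $N_1\le9$ if $h\ge10$. Finally $N-h\ge40$, except for $[15,6,59]$, where $N-h=13$. So $N'>h$ in all cases.
\end{proof}

\begin{proposition}\label{pPositive}
If $h>0$, then $\fB_n$ is rational.
\end{proposition}

\begin{proof}
The case $n=4$ is \cite{BvB}, and $\fB_5\sim\fD_5$. So let $n\ge7$.

\emph{The case $r\ge2$.} By \eqref{eRank} we have $y\le r'x/r_2$ and $h\le x/2+1$. The Markov equation gives $N\ge3xr^2/r_2\ge6rx$. Thus $f\ge u(N-u)$ and $\phi\ge6rux-10$, where $x\ge2$ if $r=2$. Since $g\le x$, this implies (A), and (B) with $m=x$. Condition (F) follows from Lemmas \ref{lFree} and \ref{lNonfree}.

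\emph{The case $r=1$, with $K$ free.} Here $y\ge4$, $x=y+h\mp2$, $g\le\min(y,h+2)$ and
\[
f=h(3y+5h\mp12).
\]
In type II, and in type I with $h\ge3$, we get $\phi\ge3hy$. This gives (A). For $3\mid h$, use that either $h\ge6u$, or $h=3u$ and $g\le9u$. It also gives (B) with $m=y$, unless $h=u$ and $e=3$.

In type I with $h=1$ we have $e=g=1$ and $y\ge6$, so $\phi=3y-14\ge3$ suffices. In type I with $h=2$ and $3\nmid n$ we have $x=y$ and $3\nmid y$, so $\phi=6y-8\ge4y$ suffices.

There remains $h=u$, $3\mid n$. By \eqref{eGaeta} this means $6\mid y$, and either $h=2$, $x=y$, or $h=1$, $x=y+3$. Let $A$ be the space of dimension $y$. For $I=V$ or $V^*$, the bundle $A\otimes I^*$ has the character of $\HH$ or its inverse, and $N\ge3y$. By \eqref{eFlorence}, $M_n\sim\Gr(u,A\otimes I^*)\times\PP^\bullet$ equivariantly. If $y\ge12$, Lemma \ref{lStep}(1) gives a new model over the free variety $K_3(y-3u,x)$. It has $g\mid6$, and $f=12y+32$, respectively $6y+53$. Conditions (A) and (B) now hold.

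If $y=6$, that is, $n=18$ or $21$, then $uN=36$, and we use $I^{\oplus2/u}$ in place of $I$. Lemma \ref{lStep}(2) gives $M_{18}\sim K_{W\otimes W}(2,6)$ and $M_{21}\sim K_{(W\otimes W)^{\oplus2}}(1,9)$, with $w=3$. Splitting off one summand $\Lambda^2W$ by the no-name lemma gives $K_6(2,6)\times\PP^{36}$ and $K_{15}(1,9)\times\PP^{27}$. Proposition \ref{pCriterion} applies to both with $h=0$.

\emph{The case $r=1$, with $K$ not free.} For $n\ge9$ we have $f\ge23$, and the reduced pair has entries at most $3$. So (A) and (B) hold. Lemma \ref{lNonfree} leaves only $n=7$ and $25$, where $(y,x)=(2,5)$ and $h=1,5$.

Here the stabiliser $H$ is the parabolic subgroup fixing a line $L=\PP(C)$, and $\cS=(C\otimes\TT_{\PP^2}(-1))/\OO$ up to a character. Projection to the normal bundle of $L$ gives $\cS\to C\otimes\OO_L$. Hence there is an equivariant surjection
\[
\HH\to C\otimes S^2C=S^3C\oplus C,
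\]
again up to characters. A general line in $\HH$ projects to a point of $\PP(C)$. A general $5$-space projects to a hyperplane, which meets the summand $C$ in a line. In both cases we get an equivariant map $\Gr(h,\HH)\dashrightarrow\PP(C)=H/H_0$, with $H_0$ a Borel subgroup. Its fibre is dense in a Schubert variety for an $H_0$-stable flag of $\HH$. So $\fB_n$ is the quotient of a Schubert cell by $H_0$. When the coordinates of the cell are ordered by height, the action is by triangular polynomial automorphisms. Such a quotient is rational by Miyata's lemma \cite{Mi}.
\end{proof}

\begin{proposition}\label{pZero}
If $h=0$ and $n\ne6,12$, then $\fB_n$ is rational.
\end{proposition}

\begin{proof}
For $n\le3$ the dimension is at most one. By Lemma \ref{lLarge} we may assume $w\le15$. Up to twist, the Kronecker pair is then $(\OO(-1),\OO)$, $(\OO(-2),\OO)$, $(\OO(-2),\TT(-1))$ or $(\TT(-4),\OO)$, where $\TT=\TT_{\PP^2}$. So $M_n\sim K_w(p,p')$ in one of four series:
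\[
\begin{array}{llll}
\text{(i)}&w=3,&p=p'+2,\ p'\ge8\text{ even},&n=pp'/4;\\
\text{(ii)}&w=6,&p=p'+2,\ p'\ge2,&n=pp';\\
\text{(iii)}&w=15,&p=2p'+2,\ p'\ge2\text{ even};\\
\text{(iv)}&w=15,&p=2p'-2,\ p'\ge2\text{ even}.
\end{array}
\]

After castling, the same space parametrises the cokernels $\mathcal E$ in the table below. (Replacing $W$ by $W^*$ only changes the action by an automorphism of $G$.) These are simple bundles, and they are prioritary because $\Ext^2(P_i,P_i(-1))$ and $\Ext^1(P_1,P_0(-1))$ vanish. So $\FF=\mathcal E^*(k)$ is a general prioritary sheaf. Its Gaeta resolution is found from its rank, $m_0=\chi(\FF)$ and $m_2=-\chi(\FF(-1))$:
\[
\begin{array}{c|l|c|l}
&\text{resolution of }\mathcal E&k&\text{Gaeta resolution of }\FF\\ \hline
\text{(i)}&\OO(-1)^{p'}\to\OO^{2p'-2}&2&[6,\ 18-p,\ 2p'-12]\\
\text{(ii)}&\OO(-2)^{p'}\to\OO^{5p'-2}&1&[p,\ 6,\ 5p'-6]\\
\text{(iii)}&\OO(-2)^{p'}\to\TT(-1)^{15p'-p}&1&[6p',\ p,\ 35p'-3p]\\
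\text{(iv)}&\TT(-4)^{p'}\to\OO^{15p'-p}&1&[p,\ 3p-8p',\ 21p'-3p]\\
\text{(v)}&\OO(-2)^{6}\to\OO^{16}&2&[12,\ 16,\ 6]
\end{array}
\]
Row (v) is for later use, and row (iii) holds for any $K_{15}(p,p')$ with $p'\le p\le7p'$. We now apply Lemma \ref{lMutate} to $\FF$. Note that if $a$ or $b$ equals $6$, then (A) and (B) follow from $f\ge45$.

\emph{Series \textup{(iv)}.} One step gives the resolution
\[
\OO(-2)^p\to\OO^{6p-3p'}\oplus\TT(-1)^{2p'+6}.
\]
The base is $K_6(p,3p')$, which has $q\ge32$ and is free. We have $g\mid6$ and $\phi\ge2p'^2+6p'-6\ge p\min(p,12)$, which gives (B). Condition (A) holds as well: $g=2$ and $\phi\geq14$ for $p'=2$, and $\phi\ge50$ otherwise.

\emph{Series \textup{(i)--(iii)} with $p\le15$.} Up to castling the base is $K_3(6,p)$, and $f=m_0p'$. It is free except for $p=15$, which is the case $[15,6,59]$ of Lemma \ref{lNonfree}. We have $f\ge45$ except for $n=8,15,20$. For $n=15$ we have $g=1$ and $\phi=18$, and we take $m=5$. For $n=20$ we have $g=2$, $e=1$ and $\phi=28$, and we take $m=6$.

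For $n=8$ put $K=K_3(4,6)$ and $F=\CC(K/G)$. Then $\fB_8$ is birational to $\Gr_\beta(2,6)$ over $F$. Here $\beta=\epsilon\pm\alpha$, where the class $\epsilon$ of the four-dimensional space has index at most two. Let $S$ be the Severi--Brauer surface of class $\pm\alpha$. A quadratic \'etale algebra $F'$ splitting $\epsilon$ decomposes the twisted $6$-space into two conjugate $3$-spaces. A general $2$-space projects onto a $2$-space in each of them, and so determines two conjugate lines in $S$. These meet in a point. This factors $\Gr_\beta(2,6)\dashrightarrow S$ into two maps with generic fibres $\Gr_\epsilon(2,4)$ and $R_{F'/F}\PP^1$, taken over the relevant function fields. Both are rational, so $\fB_8\sim S\times\PP^6$. The generic fibre of the torsor $K\to K/G$ is open in $\Gr_{\pm\alpha}(1,9)\sim S\times\PP^6$. Hence $\fB_8\sim K$, which is rational by \cite{Sch}.

\emph{Series \textup{(i)--(iii)} with $p\ge18$.} After at most one step we have a resolution
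\[
E_1^6\oplus E_2^{y}\to\OO^{m_0},\qquad y=p-18,\quad m_0\ge2y+20,
\]
in which $(w_{12},w_{23},w_{13})$ is $(3,3,6)$, $(3,6,15)$ or $(3,15,39)$, respectively.

Suppose that its Kronecker part has $q>0$. Then $N\ge6m_0-3y$ gives $f\ge54y+684$, which implies (A) and (B). The base is free. This is automatic in (iii). In (i), $q=p'^2-52p'+176$ is at least $76$ when positive. In (ii), $q=4p'^2-424p'+284$ is at least $284$ when positive.

Otherwise the next step gives $E_1^6\to R_i^{y'}\oplus R_{i+1}^{h'}$. Put $\tilde w=\dim\Hom(E_1,R_i)$, $R_{-1}=E_2$ and $\nu_j=-\chi(\FF,R_j)$. Then
\[
\nu_{-1}=p,\qquad\nu_0=p',\qquad\nu_{j+1}=w\nu_j-\nu_{j-1},
\]
so $\nu_0<\nu_1<\cdots$. The new resolution has
\[
y'+\nu_i=6\tilde w,\qquad q=y'\nu_i-36,\qquad f=h'\nu_{i+1}.
\]
We have $\tilde w\ge15$, except that $\tilde w=6$ can occur in (i), where $y'$ is even. So $q\ge32$ and the base $K_{\tilde w}(6,y')$ is free. If $h'>0$, then $f\ge45$, because $\nu_1\ge30$ and $h'$ is even in (i), and $\nu_1\ge78$ in (ii) and (iii). If $h'=0$ and $\tilde w\ge39$, use Lemma \ref{lLarge}. There remain $p=18$ and $p=38$ in (i), and $p=18$ in (ii). Up to castling they give
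\[
M_{72}\sim K_6(6,16),\qquad M_{342}\sim K_{15}(6,20),\qquad M_{288}\sim K_{15}(6,16).
\]

\emph{The remaining degrees.} The values $p=16,17$ give $n=56,224,255$. For $n=56$ and $224$, one step leads to $M_{56}\sim K_{15}(2,14)$ and $M_{224}\sim K_{39}(2,64)$. Lemma \ref{lLarge} settles the latter. For $n=255$ two steps lead to the model listed below. For $n=72$ we now use row (v), and for $n=56,288,342$ row (iii). The results are:
\[
\begin{array}{c|c|c|c|c}
n&K&h&f&m\\ \hline
56&K_3(12,14)&28&56&12\\
72&K_3(12,16)&6&108&16\\
255&K_{39}(1,24)&3&657&1\\
288&K_3(36,16)&162&972&16\\
342&K_3(36,20)&150&900&20
\end{array}
\]
In each row $K$ is free, (A) holds, and (B) holds with the given $m$.
\end{proof}

\begin{theorem}\label{tBarth}
The space $\fB_n=M_n/\PGL_3(\CC)$ is rational for every $n\ge2$ other than $6$ and $12$. Moreover $\fB_6\times\PP^{22}$ and $\fB_{12}\times\PP^{38}$ are rational.
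\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{pPositive} and \ref{pZero}. For the second, $M_6\sim K_3(4,6)$ and $M_{12}\sim K_3(6,8)$ are free. Apply Proposition \ref{pCriterion} with $h=0$ and $(l,m)=(22,4)$, respectively $(38,8)$.
\end{proof}

\begin{remark}
The spaces $\fB_6$ and $\fB_{12}$ are the moduli spaces of tensors of formats $3\times4\times6$ and $3\times6\times8$. For them dualising produces no fibration with fibres of positive dimension, and we do not know whether they are rational.
\end{remark}

\end{document}
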